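\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Harmonicity of pairs of differential forms by counting indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gonz\'alez-D\'avila, Mart\'in Cabrera
and Salvai: two differential forms of constant length satisfying
$\nabla_X\Psi=\lambda\,X\lrcorner\Phi$ and
$\nabla_X\Phi=\mu\,X^\flat\wedge\Psi$ are harmonic maps into their sphere
bundles with the Sasaki metric. The tension fields are not computed.
Skew-symmetry leaves only one possible contraction for the vertical part and
one for the horizontal part, and both vanish on a sphere bundle.
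\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harmonic maps are the critical points of the energy or, equivalently, the maps
with zero tension field \cite{ES}. When the target is a sphere bundle with the
Sasaki metric and the map is a section, the tension field has a vertical part,
given by the rough Laplacian, and a horizontal part, given by the curvature.
For unit vector fields, the vertical equation was studied by Wiegmink
\cite{Wie} and Wood \cite{Wood}, and the full system by Han and Yim \cite{HY}.
The theory was extended to tensor fields by Gil-Medrano, Gonz\'alez-D\'avila
and Vanhecke \cite{GGV}, and the vertical equation to arbitrary sphere bundles
by Salvai \cite{Sal}.

In \cite[Theorem 4.1]{GMS}, Gonz\'alez-D\'avila, Mart\'in Cabrera and Salvai
proved that a $p$-form $\Psi$ and a $(p+1)$-form $\Phi$ of constant length are
both harmonic maps if
\[
 \nabla_X\Psi=\lambda\,X\lrcorner\Phi,\qquad
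 \nabla_X\Phi=\mu\,X^\flat\wedge\Psi
\]
for constants $\lambda$ and $\mu$. For $\lambda\neq0$, such a $\Psi$ is a
special Killing form in the sense of Tachibana and Yu (see \cite{Sem}). The
theorem accounts for the harmonicity of the structure forms in nearly
K\"ahler, nearly parallel $G_2$ and Sasakian geometry. The proof in \cite{GMS},
which is the only one we know of, starts by computing the two rough
Laplacians. An auxiliary identity for harmonic sections \cite[Lemma 3.3]{GMS}
then turns the horizontal part into a divergence, a term with Lie brackets and
a derivative of the energy density. These terms are evaluated for $\Psi$, then
again for $\Phi$, and are found to cancel.

In this paper we show that none of these computations is needed. By the
hypotheses, the horizontal part applied to a vector $X$ is a combination of
contractions of $X$, $\Psi$ and $\Phi$. Two indices of $\Phi$ cannot be
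contracted with each other without giving zero, and $X$ and $\Psi$ together
offer exactly $p+1$ other indices. So the only possible outcome is a multiple
of $\langle X\lrcorner\Phi,\Psi\rangle$, and
$\lambda\langle X\lrcorner\Phi,\Psi\rangle$ is the derivative of the constant
$\frac12\|\Psi\|^2$. The same count disposes of the vertical part, and it
treats the two forms at once.

Listing complete contractions is a classical device of invariant theory
\cite{Weyl}, although we need no theorem from that subject. Our count is an
elementary counterpart of the known fact that $\Lambda^{p+1}$ occurs once in
the $O(n)$-module $\Lambda^1\otimes\Lambda^p$ (see \cite[Section 2]{Sem}).
What is new here is its use to prove the theorem, in
Section~\ref{sec:forms}. The harmonicity criterion of
Section~\ref{sec:sections} is known, and we include its proof so that no result
of \cite{GMS} is assumed.

\section{Preliminaries}

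Let $(M,g)$, $g=\langle\cdot,\cdot\rangle$, be a Riemannian $n$-manifold, not
necessarily compact or orientable, with Levi-Civita connection $\nabla$.
Components refer to a local orthonormal frame $\{e_1,\dots,e_n\}$, and repeated
indices are summed. As in \cite{GMS}, covariant $k$-tensors, and in particular
$k$-forms, carry the inner product
$\langle S,T\rangle=S_{i_1\dots i_k}T_{i_1\dots i_k}$. We write
$X^\flat=\langle X,\cdot\rangle$, and $X\lrcorner$ for the insertion of $X$ in
the first argument.

A map $f$ from $M$ to a Riemannian manifold is \emph{harmonic} if the energy
$\mathcal E(f)=\frac12\int\|f_*\|^2\,dv$ is stationary under every compactly
supported variation, the integral being taken over a compact domain containing
the support. This is equivalent to the vanishing of the tension field
\cite{ES}.

\section{Sections of sphere bundles as harmonic maps}\label{sec:sections}

Let $\pi:\mathbb E\to M$ be a vector bundle with a fibre metric and a metric
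connection $\nabla$. In the \emph{Sasaki metric}, a curve $v(t)$ in
$\mathbb E$ has squared speed $\|(\pi\circ v)'\|^2+\|\nabla_t v\|^2$. The
sphere bundle $S_{\mathbb E}(r)=\{v\in\mathbb E:\|v\|=r\}$, $r>0$, is given
the induced metric. For a section $\sigma$, put
$\nabla^2_{X,Y}\sigma=\nabla_X\nabla_Y\sigma-\nabla_{\nabla_XY}\sigma$ and
\begin{equation}\label{eq:defs}
 \nabla^*\nabla\sigma=-\nabla^2_{e_i,e_i}\sigma,\qquad
 R_\sigma(X)=\langle\nabla^2_{e_i,X}\sigma-\nabla^2_{X,e_i}\sigma,\,
 \nabla_{e_i}\sigma\rangle .
\end{equation}
We need one direction of the usual criterion
(\cite{GGV}, \cite[Proposition 3.2]{GMS}).

\begin{proposition}\label{prop:criterion}
A section $\sigma$ of $S_{\mathbb E}(r)$ is a harmonic map into
$S_{\mathbb E}(r)$ if, at each point of $M$,
\begin{enumerate}
\item[{\rm(i)}] $\langle\nabla^*\nabla\sigma,V\rangle=0$ for every $V$ in the
fibre orthogonal to $\sigma$, and
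\item[{\rm(ii)}] $R_\sigma(X)=0$ for every tangent vector $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_t:M\to S_{\mathbb E}(r)$ be a compactly supported variation of
$f_0=\sigma$. View $f$ as a section of $\mathbb E$ along
$\gamma_t=\pi\circ f_t$, and set $X=\partial_t\gamma|_{t=0}$ and
$V=\nabla_tf|_{t=0}$. Since $\|f_t\|=r$, we have $V\perp\sigma$. At $t=0$,
where $\gamma_0$ is the identity, exchanging the order of differentiation gives
\[
 \nabla_t(\gamma_{t*}e_i)=\nabla_{e_i}X,\qquad
 \nabla_t\nabla_{e_i}f=\nabla_{e_i}V+
 \bigl(\nabla^2_{X,e_i}\sigma-\nabla^2_{e_i,X}\sigma\bigr),
\]
the term in brackets being the curvature of $\mathbb E$. As
$\|f_{t*}\|^2=\|\gamma_{t*}\|^2+\|\nabla f_t\|^2$, the divergence theorem
yields
\begin{align*}
 \frac{d}{dt}\Big|_{t=0}\mathcal E(f_t)
 &=\int_M\bigl(\operatorname{div}X
   +\langle\nabla_{e_i}V,\nabla_{e_i}\sigma\rangle-R_\sigma(X)\bigr)\,dv\\
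 &=\int_M\bigl(\langle\nabla^*\nabla\sigma,V\rangle-R_\sigma(X)\bigr)\,dv=0.
 \qedhere
\end{align*}
\end{proof}

\section{Pairs of differential forms as harmonic maps}\label{sec:forms}

A \emph{complete contraction} of a covariant tensor is a number obtained by
dividing its indices into pairs, making the two indices of each pair equal,
and summing.

\begin{lemma}\label{lem:count}
Let $\alpha$ be a $k$-form and $T$ any covariant $k$-tensor, $k\geq0$. Every
complete contraction of $\alpha\otimes T\otimes g\otimes\dots\otimes g$ is a
constant multiple of $\langle\alpha,T\rangle$.
\end{lemma}

\begin{proof}
A factor $g_{ij}=\delta_{ij}$ either is contracted with itself, giving $n$, or
just joins two other indices into a pair. So we may assume that there are no
such factors. If two indices of $\alpha$ are paired, the sum is zero by
skew-symmetry. Otherwise the $k$ indices of $\alpha$ are paired with the $k$
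indices of $T$ in some order, and the sum is $\pm\langle\alpha,T\rangle$.
\end{proof}

We now prove \cite[Theorem 4.1]{GMS}.

\begin{theorem}\label{thm:main}
On a Riemannian $n$-manifold $M$, let $\Psi$ be a $p$-form and $\Phi$ a
$(p+1)$-form, $0\leq p<n$, with constant lengths $r_1$ and $r_2$. Suppose that
there are constants $\lambda$, $\mu$ such that, for all $X$,
\begin{equation}\label{eq:pair}
 \nabla_X\Psi=\lambda\,X\lrcorner\Phi,\qquad
 \nabla_X\Phi=\mu\,X^\flat\wedge\Psi .
\end{equation}
Then $\Psi:M\to S_{\Lambda^pM}(r_1)$ and $\Phi:M\to S_{\Lambda^{p+1}M}(r_2)$
are harmonic maps.
\end{theorem}

\begin{proof}
Say that a tensor field is \emph{built from} a form $\alpha$ if it is a linear
combination, with constant coefficients, of tensors
$\alpha\otimes g\otimes\dots\otimes g$ with their indices permuted. In
components, \eqref{eq:pair} reads
\[
 \nabla_j\Psi_{i_1\dots i_p}=\lambda\,\Phi_{ji_1\dots i_p},\qquad
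 \nabla_j\Phi_{i_0\dots i_p}=\mu\sum_{s=0}^p(-1)^s\,g_{ji_s}\,
 \Psi_{i_0\dots\widehat{i_s}\dots i_p}.
\]
Thus $\nabla\Psi$ is built from $\Phi$, and $\nabla\Phi$ is built from $\Psi$.
Let $\sigma$ be either of the two forms. Since $\nabla g=0$, differentiating
once more shows that $\nabla^2\sigma$ is $\lambda\mu$ times a tensor built
from $\sigma$. We check the two conditions of
Proposition~\ref{prop:criterion}.

(i) By \eqref{eq:defs}, $-\langle\nabla^*\nabla\sigma,V\rangle$ is a complete
contraction of $\nabla^2\sigma\otimes V$. By Lemma~\ref{lem:count}, with
$\alpha=\sigma$ and $T=V$, it is a multiple of $\langle\sigma,V\rangle$. Hence
it vanishes when $V\perp\sigma$.

(ii) By \eqref{eq:defs}, $R_\sigma(X)$ is a difference of two complete
contractions of $X^\flat\otimes\nabla^2\sigma\otimes\nabla\sigma$. One of the
last two factors is built from $\Psi$ and the other from $\Phi$, and
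$\nabla^2\sigma$ carries a factor $\lambda$. By Lemma~\ref{lem:count}, with
$\alpha=\Phi$ and $T=X^\flat\otimes\Psi$, $R_\sigma(X)$ is a multiple of
\[
 \lambda\langle\Phi,X^\flat\otimes\Psi\rangle
 =\langle\lambda\,X\lrcorner\Phi,\Psi\rangle
 =\langle\nabla_X\Psi,\Psi\rangle
 =\tfrac12X\bigl(\|\Psi\|^2\bigr)=0. \qedhere
\]
\end{proof}

\begin{remark}
For $p=1$ and $\sigma=\Psi$, step (ii) written out is
\[
 R_\Psi(e_j)=\lambda^2\mu\,(\Phi_{ij}\Psi_i-\Phi_{ii}\Psi_j)
 =-\tfrac12\lambda\mu\,e_j\bigl(\|\Psi\|^2\bigr).
\]
The two terms in the middle illustrate the two cases in the proof of
Lemma~\ref{lem:count}.
\end{remark}

\begin{remark}
The constancy of $\|\Phi\|$ served only to make $\Phi$ a section of a sphere
bundle. If $\lambda\neq0$, it follows from the other hypotheses, because
Lemma~\ref{lem:count} shows that $\langle\nabla_X\Phi,\Phi\rangle$ is also a
multiple of $\langle\Phi,X^\flat\otimes\Psi\rangle=0$.
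\end{remark}

\section{Examples}

We end by recalling some pairs to which Theorem~\ref{thm:main} applies. A
nearly K\"ahler, non-K\"ahler $6$-manifold has a K\"ahler form $\omega$ and a
complex volume form $\Psi_++i\Psi_-$, with $d\omega=3w\Psi_+$. A nearly
parallel $G_2$-manifold has a three-form $\phi$ with $d\phi=k\,{*\phi}$. An
$a$-Sasakian $(2m+1)$-manifold has a one-form $\eta$ and a fundamental
two-form $F$. Here $w$, $k$ and $a$ are constants. All these forms have
constant components in adapted frames, so they and their products have
constant length. Their structure equations, collected in
\cite[Section 5]{GMS}, are \eqref{eq:pair} with the following data.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\toprule
Geometry & $\Psi$ & $\Phi$ & $\lambda$ & $\mu$\\
\midrule
nearly K\"ahler & $\omega$ & $\Psi_+$ & $w$ & $-w$\\
 & $\Psi_-$ & $\omega\wedge\omega$ & $w/2$ & $-2w$\\
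nearly parallel $G_2$ & $\phi$ & $*\phi$ & $k/4$ & $-k/4$\\
$a$-Sasakian, $0\leq r<m$ & $\eta\wedge F^r$ & $F^{r+1}$ & $a/(r+1)$
 & $-(r+1)a$\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{thm:main} therefore recovers the following result of \cite{GMS}.

\begin{theorem}
Each form in the table is a harmonic map into its sphere bundle.
\end{theorem}

\begin{thebibliography}{9}

\bibitem{ES}
J.~Eells and J.~H.~Sampson, \emph{Harmonic mappings of Riemannian manifolds},
Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{GGV}
O.~Gil-Medrano, J.~C.~Gonz\'alez-D\'avila and L.~Vanhecke, \emph{Harmonicity
and minimality of oriented distributions}, Israel J. Math. \textbf{143}
(2004), 253--279.

\bibitem{GMS}
J.~C.~Gonz\'alez-D\'avila, F.~Mart\'in Cabrera and M.~Salvai,
\emph{Harmonicity of sections of sphere bundles}, Math. Z. \textbf{261}
(2009), 409--420. Statement numbers refer to arXiv:0711.3703.

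\bibitem{HY}
D.-S.~Han and J.-W.~Yim, \emph{Unit vector fields on spheres, which are
harmonic maps}, Math. Z. \textbf{227} (1998), 83--92.

\bibitem{Sal}
M.~Salvai, \emph{On the energy of sections of trivializable sphere bundles},
Rend. Sem. Mat. Univ. Politec. Torino \textbf{60} (2002), 147--155.

\bibitem{Sem}
U.~Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds},
Math. Z. \textbf{245} (2003), 503--527; arXiv:math/0206117.

\bibitem{Weyl}
H.~Weyl, \emph{The Classical Groups. Their Invariants and Representations},
Princeton University Press, 1939.

\bibitem{Wie}
G.~Wiegmink, \emph{Total bending of vector fields on Riemannian manifolds},
Math. Ann. \textbf{303} (1995), 325--344.

\bibitem{Wood}
C.~M.~Wood, \emph{On the energy of a unit vector field}, Geom. Dedicata
\textbf{64} (1997), 319--330.

\end{thebibliography}

\end{document}
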